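\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\Inn{{\rm Inn}}

\begin{document}
\title[On equivalence relations induced by pro-Lie TSI groups]{On Borel reducibility to equivalence relations induced by pro-Lie TSI Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Polish group $G$ induces the coset equivalence relation $E(G)=G^\omega/c(G)$, where $c(G)$ consists of the convergent sequences.

Given an uncountable pro-Lie TSI Polish group $H$, we determine all Polish groups $G$ with $E(G)\leq_BE(H)$. They are the pro-Lie TSI groups which admit a continuous homomorphism $\phi:G_0\to H_0$ such that:
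\begin{enumerate}
\item[(i)] $\ker(\phi)$ is non-archimedean;
\item[(ii)] $\phi\Inn_G(G_0)\subseteq\overline{\Inn_H(H_0)\phi}$;
\item[(iii)] for each open subgroup $H'$ of $H$, some open subgroup $G'$ of $G$ satisfies $\phi\Inn_{G'}(G_0)\subseteq\overline{\Inn_{H'}(H_0)\phi}$.
\end{enumerate}

This removes all hypotheses on $G$ from a Rigid theorem of Zheng, in which $G$ is locally compact and TSI and $G_0$ is open. The new condition (iii) cannot be omitted, even for compact $G$. As applications, we answer three questions of Ding and Zheng.
\end{abstract}

\maketitle

\section{Introduction}

Borel reducibility compares the difficulty of classification problems. For equivalence relations $E$ and $F$ on Polish spaces $X$ and $Y$, one writes $E\leq_BF$ if some Borel map $\theta:X\to Y$ satisfies $xEy\Leftrightarrow\theta(x)F\theta(y)$ for all $x,y\in X$. The associated equivalence and strict order are written $\sim_B$ and $<_B$. Our general reference is~\cite{gao}.

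Ding and Zheng~\cite{DZ} attached to each Polish group $G$ the relation $E(G)$ on $G^\omega$ given by
$$xE(G)y\iff\big(x(n)y(n)^{-1}\big)_n\mbox{ is a convergent sequence}.$$
A \emph{Rigid theorem} expresses $E(G)\leq_BE(H)$ in terms of continuous homomorphisms. To describe the known ones we need some terminology.

A Polish group $G$ is \emph{TSI} if it has a compatible two-sided invariant metric, and \emph{non-archimedean} if every identity neighborhood contains an open subgroup. Call a closed normal subgroup $N$ \emph{co-Lie} if $G/N$ is a Lie group, possibly disconnected or discrete. The group $G$ is \emph{pro-Lie} if every identity neighborhood contains a co-Lie subgroup. The pro-Lie TSI Polish groups include all locally compact TSI Polish groups~\cite[Theorem 3.6]{HMS} and their countable products. We write $G_0$ for the identity component of $G$. For $u\in G$ let $\iota_u(g)=ugu^{-1}$, $g\in G_0$, and for $A\subseteq G$ put
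$$\Inn_A(G_0)=\{\iota_u:u\in A\}.$$
Closures of sets of homomorphisms always refer to pointwise convergence.

Ding and Zheng proved Rigid theorems for compact connected abelian $G$ and locally compact abelian $H$~\cite[Theorem 1.2]{DZlco}, and then for locally compact connected TSI $G$ and pro-Lie TSI $H$~\cite[Theorem 1.7]{DZtsi}. The closest predecessor of this article is Zheng's theorem~\cite[Theorem 1.1]{Z}. It says that if $G$ is locally compact and TSI, $G_0$ is open, and $H$ is a nontrivial pro-Lie TSI Polish group, then $E(G)\leq_BE(H)$ is equivalent to the existence of a homomorphism satisfying (i) and (ii) below. For Lie groups $H$, Zheng also treats all locally compact TSI $G$, using homomorphisms defined on an open subgroup~\cite[Theorem 3.10]{Z}.

Our main theorem makes no assumption on $G$.

\begin{theorem}[Rigid theorem for pro-Lie TSI targets]\label{main}
Let $G$ be any Polish group, and let $H$ be an uncountable pro-Lie TSI Polish group. Then $E(G)\leq_BE(H)$ iff $G$ is pro-Lie and TSI, and there is a continuous homomorphism $\phi:G_0\to H_0$ such that:
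\begin{enumerate}
\item[(i)] $\ker(\phi)$ is non-archimedean;
\item[(ii)] $\phi\Inn_G(G_0)\subseteq\overline{\Inn_H(H_0)\phi}$;
\item[(iii)] for every open subgroup $H'$ of $H$ there is an open subgroup $G'$ of $G$ with $\phi\Inn_{G'}(G_0)\subseteq\overline{\Inn_{H'}(H_0)\phi}$.
\end{enumerate}
\end{theorem}

If $G_0$ is open, then $G'=G_0$ witnesses (iii), and we recover Zheng's criterion. The excluded case is known: for countable nontrivial $H$, we have $E(G)\leq_BE(H)$ iff $G$ is countable~\cite[Theorem 3.5]{DZ}. When $G$ is assumed to be pro-Lie, we can also enlarge the class of targets to all uncountable closed subgroups of countable products of strongly NSS TSI Polish groups (Theorem~\ref{adm}).

Here are three applications. As usual, $E_0$ is eventual equality on $2^\omega$ and $E_0^\omega$ is its countable power.

\begin{theorem}\label{appl}
\begin{enumerate}
\item Let $G,H$ be abelian pro-Lie Polish groups, with $H$ uncountable. Then $E(G)\leq_BE(H)$ iff some continuous homomorphism $G_0\to H_0$ has non-archimedean kernel. If $G$ is not non-archimedean, then $E(G)\sim_BE(G_0)$.
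\item A Polish group $G$ satisfies $E(G)<_BE(\R)$ iff $E(G)\leq_BE_0^\omega$.
\item There is a Polish group $P$ such that a Polish group $G$ is pro-Lie and TSI iff $E(G)\leq_BE(P)$.
\end{enumerate}
\end{theorem}

Part (1) gives positive answers to Questions 2.13 and 2.14 of~\cite{DZlco}, which concern locally compact abelian groups. (In the first of them, countable $H$ has to be set aside, by the remark above.) Part (2) gives a positive answer to Question 4.4 of~\cite{DZtsi}. All numbering refers to the arXiv versions.

The next result shows that Zheng's criterion fails without the openness of $G_0$, and that some hypothesis on $H$ beyond TSI is needed.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item There are a compact Polish group $G$, a locally compact TSI Polish group $H$, and a topological isomorphism $\phi:G_0\to H_0$ satisfying {\rm(i)} and {\rm(ii)}, such that $E(G)\nleq_BE(H)$.
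\item There is a totally disconnected abelian Polish group $H$ with $E(\R)\leq_BE(H)$.
\end{enumerate}
\end{theorem}

The passage from a Borel reduction to a homomorphism satisfying (i) is due to Ding and Zheng~\cite{DZ,DZtsi}. Condition (ii), and its use through approximate conjugators with summable errors, are due to Zheng~\cite{Z}. The main new steps here are the construction of a reduction along an infinite tower of open subgroups (Lemma~\ref{tower}), the proof that being pro-Lie passes down along Borel reductions (Theorem~\ref{prolie}), and the analysis of condition (iii) (Lemma~\ref{three}).

Section 2 collects background and constructs the reductions. Section 3 proves the converse and derives Theorems~\ref{main}--\ref{sharp}.

\section{Preliminaries}

Every TSI Polish group is given a compatible two-sided invariant metric $d\leq1$, which is automatically complete. We write $1$ for the identity and $|g|=d(g,1)$. Quotients carry the quotient metric. We constantly use the inequality $d(gh,g'h')\leq d(g,g')+d(h,h')$.

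For sequences $x,y$ of group elements indexed by the same finite or infinite interval, put
$$\rho(x,y)=\sup_{k\leq n}d\big(x(k)\cdots x(n),\,y(k)\cdots y(n)\big).$$
This metric is subadditive under concatenation. Following~\cite{DZ}, write $xE_*(G)y$ if $x(0)\cdots x(n)y(n)^{-1}\cdots y(0)^{-1}$ converges, and $xE(G;0)y$ if $d(x(n),y(n))\to0$. Taking partial products shows that $E_*(G)\sim_BE(G)$. For TSI $G$, the Cauchy criterion gives
$$xE_*(G)y\iff\lim_k\rho(x|_{[k,\infty)},y|_{[k,\infty)})=0.$$

A group is \emph{NSS} if some identity neighborhood contains no nontrivial subgroup. It is \emph{strongly NSS}~\cite{DZtsi} if it has an identity neighborhood $O$, called \emph{unenclosed}, with the following property: whenever all products $g_{n_0}\cdots g_{n_k}$, $n_0<\dots<n_k$, of a sequence $(g_n)$ lie in $O$, we have $g_n\to1$.

We quote the following facts about Polish groups.
\begin{enumerate}
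\item[(F1)] If $E(G)\leq_BE(H)$ and $H$ is TSI, then so is $G$~\cite[Theorem 1.2]{DZtsi}.
\item[(F2)] $E(G)\leq_BE_0^\omega$ iff $G$ is TSI and non-archimedean~\cite[Theorem 1.3]{DZtsi}. If $H$ is uncountable, then $E_0^\omega\leq_BE(H)$~\cite[Theorem 3.5]{DZ}.
\item[(F3)] If $G,H$ are TSI, $E_*(G)\leq_BE_*(H)\times E(G;0)$, and $[0,1]$ embeds into $H$, then $E(G)\leq_BE(H)$~\cite[Lemma 2.9]{DZtsi}.
\item[(F4)] Lie groups are strongly NSS, and strongly NSS groups are NSS~\cite[Proposition 5.2]{DZtsi}.
\item[(F5)] Closed subgroups of countable products of pro-Lie groups are pro-Lie~\cite[Theorem 3.35]{HM07}.
\item[(F6)] A connected TSI Lie group is isomorphic to $\R^a\times C$ with $C$ compact (Freudenthal--Weil, see~\cite[16.4.6]{Dix}).
\end{enumerate}
We also use that a continuous surjective homomorphism of Polish groups is open and has a Borel right inverse.

\begin{lemma}\label{basic}
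Let $G$ be a pro-Lie TSI Polish group and $N$ a co-Lie subgroup.
\begin{enumerate}
\item $N$ contains every subgroup of sufficiently small diameter.
\item $G_0N/N=(G/N)_0$. In particular, $G_0N$ is open.
\item Either $G$ is non-archimedean, or it has a nontrivial one-parameter subgroup.
\item Let $K_0\supseteq K_1\supseteq\cdots$ be co-Lie subgroups whose intersection contains no nontrivial one-parameter subgroup. Then $K_m\cap N$ is open in $K_m$ for some $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts belong to the theory of~\cite{HM07}; we give a direct argument. Part (1) holds because $G/N$ is NSS. So we can choose co-Lie subgroups $N=N_0\supseteq N_1\supseteq\cdots$ with diameters tending to $0$. By completeness, $G=\varprojlim G/N_i$. The Lie algebras $\mathfrak g_i$ of $G/N_i$ form an inverse system with surjective maps, and each element of $\varprojlim\mathfrak g_i$ defines a one-parameter subgroup of $G$. Thus every one-parameter subgroup of $G/N$ lifts to $G$. This gives (2). It also gives (3), since $G$ is non-archimedean if all its Lie quotients are discrete.

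For (4), arrange that $N_{m+1}\subseteq K_m$, and let $\mathfrak k_m\subseteq\mathfrak g_{m+1}$ be the Lie algebra of $K_m/N_{m+1}$. For fixed $m$, the images of $\mathfrak k_n$ in $\mathfrak k_m$ decrease with $n$, so they stabilize at a subspace $\mathfrak k'_m$. The maps $\mathfrak k'_{m+1}\to\mathfrak k'_m$ are onto. Hence each element of $\mathfrak k'_0$ comes from a one-parameter subgroup lying in all $K_m$, and so $\mathfrak k'_0=0$. Therefore some $\mathfrak k_m$ maps to $0$ in $\mathfrak g_0$. Then $(K_m\cap N)/N_{m+1}$ contains the identity component of the Lie group $K_m/N_{m+1}$, and is open in it.
\end{proof}

Call $H$ \emph{admissible} if it is isomorphic to a closed subgroup of a countable product of strongly NSS TSI Polish groups. For such $H$ we fix continuous homomorphisms $\pi_m:H\to L_m$ into strongly NSS TSI Polish groups such that
$$|h|_m:=|\pi_m(h)|$$
is nondecreasing in $m$, and the sets $\{h:|h|_m<r\}$ form a neighborhood base at $1$. The projections to finite partial products, with the maximum metric, will do. A pro-Lie TSI Polish group $H$ is admissible by (F4). In this case we always take the quotient maps onto $L_m=H/M_m$, where $(M_m)$ is a decreasing sequence of co-Lie subgroups with diameters tending to $0$.

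\begin{definition}\label{Rm}
Let $G$ be a Polish group, $H$ an admissible group, and $\phi:G_0\to H_0$ a continuous homomorphism. Let $R_m$ be the set of all $(u,k)\in G\times L_m$ such that, for every finite $F\subseteq G_0$ and every $\eta>0$, some $h\in H$ satisfies
$$d(\pi_m(h),k)<\eta\quad\mbox{and}\quad d\big(h\phi(z)h^{-1},\phi(uzu^{-1})\big)<\eta\quad(z\in F).$$
We consider the condition
\begin{enumerate}
\item[(iii$^*$)] for every $m$, some co-Lie subgroup $N$ of $G$ satisfies $N\times\{1\}\subseteq R_m$.
\end{enumerate}
\end{definition}

The set $R_m$ is closed and contains $(z,\pi_m\phi(z))$ for all $z\in G_0$. It is also a subgroup. Indeed, if $h'$ works for $(u',k'),F,\eta$ and $h$ works for $(u,k),\iota_{u'}(F),\eta$, then $hh'$ works for $(uu',kk'),F,2\eta$. If $h$ works for $(u,k),\iota_u^{-1}(F),\eta$, then $h^{-1}$ works for $(u,k)^{-1},F,\eta$.

For the rest of this section, $G$ is a pro-Lie TSI Polish group, $H$ is admissible, and $\phi$ satisfies (ii) and (iii$^*$). Since $L_m$ is NSS, Lemma~\ref{basic}(1) lets us choose co-Lie subgroups $N_0\supseteq N_1\supseteq\cdots$ with
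$$N_m\times\{1\}\subseteq R_m\quad\mbox{and}\quad\pi_m\phi(G_0\cap N_m)=\{1\}.$$
The normal subgroup $W_m=G_0N_m$ is open, and $W_m/N_m\cong G_0/(G_0\cap N_m)$ as topological groups. Hence
$$\phi_m(zt)=\pi_m\phi(z)\qquad(z\in G_0,\ t\in N_m)$$
defines a continuous homomorphism $\phi_m:W_m\to L_m$. By (ii),
\begin{equation}\label{inv}
|\phi_m(ubu^{-1})|=|\phi_m(b)|\qquad(u\in G,\ b\in W_m).
\end{equation}
So $K_m=\ker(\phi_m)=\ker(\pi_m\phi)N_m$ is normal in $G$. These subgroups are co-Lie and decreasing, and $G_0\cap\bigcap_mK_m=\ker(\phi)$. Fix $r_m>0$ so small that
$$U_m=\{g\in G:d(g,K_m)\leq r_m\}$$
lies in $W_m$ and has compact image in $G/K_m$. Then $U_m$ is a symmetric, conjugation invariant identity neighborhood.

We do not try to extend $\phi$ to a homomorphism on an open subgroup. The following maps take the place of such an extension.

\begin{lemma}\label{tower}
For each $n$ there is a Borel map $f_n:G\to H$ such that, for all $m\leq n$, $g\in G$ and $a,b\in U_m$,
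$$d\big(\pi_mf_n(agb),\ \phi_m(a)\,\pi_mf_n(g)\,\phi_m(b)\big)\leq2^{-n}.$$
\end{lemma}

\begin{proof}
Put $\eta=2^{-n}/(3n+1)$. Let $Q_0$ be a set of coset representatives for $W_0$ in $G$. For $1\leq i\leq n$ we have $W_{i-1}=N_{i-1}W_i$, so there is a set $Q_i\subseteq N_{i-1}$ of coset representatives for $W_i$ in $W_{i-1}$. All $Q_i$ are countable.

For $i\leq n$ and $t\in Q_i$, we claim that there is $h=h_i(t)\in H$ with
\begin{equation}\label{conj}
d\big(\pi_m(h)\phi_m(b)\pi_m(h)^{-1},\phi_m(tbt^{-1})\big)<\eta\qquad(m\leq n,\ b\in U_m),
\end{equation}
and with $|h|_{i-1}<\eta$ if $i\geq1$. The set $\phi_m(U_m)=\phi_m(U_m\cap G_0)$ is compact, so there is a finite $F_m\subseteq U_m\cap G_0$ whose image is $\eta/3$-dense in it. By \eqref{inv}, it suffices to obtain \eqref{conj} with $\eta/3$ in place of $\eta$, for $m\leq n$ and $b\in F_m$. For $i=0$ this is possible by (ii). For $i\geq1$ it is possible, together with $|h|_{i-1}<\eta$, because $(t,1)\in R_{i-1}$.

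Fix a Borel map $\zeta:W_n\to G_0$ with $\zeta(w)\in wN_n$. Each $g\in G$ has a unique expression $g=t_0t_1\cdots t_nw$ with $t_i\in Q_i$ and $w\in W_n$, and $t_0,\dots,t_m$ depend only on the coset $gW_m$. Define the Borel map
$$f_n(g)=h_0(t_0)h_1(t_1)\cdots h_n(t_n)\,\phi(\zeta(w)).$$

Fix $m\leq n$, and put $\tau=t_0\cdots t_m$ and $k=\pi_m(h_0(t_0)\cdots h_m(t_m))$. For $i>m$ we have $t_i\in N_m$ and $|h_i(t_i)|_m<\eta$. It follows that $\phi_m(\tau^{-1}g)=\pi_m\phi(\zeta(w))$ and
$$d\big(\pi_mf_n(g),\ k\,\phi_m(\tau^{-1}g)\big)\leq n\eta.$$
The element $agb$ lies in $gW_m$, so it has the same $\tau$ and $k$. Thus
$$d\big(\pi_mf_n(agb),\ k\,\phi_m(\tau^{-1}a\tau)\,\phi_m(\tau^{-1}g)\,\phi_m(b)\big)\leq n\eta.$$
Since $U_m$ is conjugation invariant, $m+1$ applications of \eqref{conj} give
$$d\big(k\,\phi_m(\tau^{-1}a\tau),\ \phi_m(a)\,k\big)\leq(m+1)\eta.$$
The lemma follows by adding these three estimates.
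\end{proof}

The telescoping and first exit arguments in the next proof adapt those of~\cite[Lemma 2.3]{Z}.

\begin{theorem}\label{suff}
Let $G$ be a pro-Lie TSI Polish group and $H$ an uncountable admissible group. If a continuous homomorphism $\phi:G_0\to H_0$ satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii$^*$)}, then $E(G)\leq_BE(H)$.
\end{theorem}

\begin{proof}
If $G$ is non-archimedean, use (F2). Otherwise $G$ has a nontrivial one-parameter subgroup. By (i) its image in $H$ is nontrivial, so $[0,1]$ embeds into $H$. Put $\theta(x)(n)=f_n(x(n))$. By (F3), it is enough to show that $x\mapsto(\theta(x),x)$ reduces $E_*(G)$ to $E_*(H)\times E(G;0)$.

Let $x,y\in G^\omega$. For $k\leq n$ put
\begin{align*}
e_{k,n}&=(y(k)\cdots y(n))^{-1}x(k)\cdots x(n),\\
e'_{k,n}&=(\theta(y)(k)\cdots\theta(y)(n))^{-1}\theta(x)(k)\cdots\theta(x)(n),
\end{align*}
and let $e_{k,k-1}=1$. Then $x(i)=e_{k,i-1}^{-1}y(i)e_{k,i}$ for $i\geq k$. Suppose that $m\leq k$ and $e_{k,k},\dots,e_{k,n}\in U_m$. By Lemma~\ref{tower}, for $k\leq i\leq n$ the element $\pi_mf_i(x(i))$ is within $2^{-i}$ of $\phi_m(e_{k,i-1})^{-1}\pi_mf_i(y(i))\phi_m(e_{k,i})$. The product of the latter elements telescopes. Hence, for $m\leq k$,
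\begin{equation}\label{tele}
e_{k,k},\dots,e_{k,n}\in U_m\ \Longrightarrow\ d\big(\pi_m(e'_{k,n}),\phi_m(e_{k,n})\big)\leq2^{1-k}.
\end{equation}

(1) Suppose $xE_*(G)y$, that is, $\sup_n|e_{k,n}|\to0$ as $k\to\infty$. Then $xE(G;0)y$. By \eqref{tele} and the continuity of $\phi_m$, we have $\sup_n|e'_{k,n}|_m\to0$ for each $m$. So $\theta(x)E_*(H)\theta(y)$.

(2) Suppose $\theta(x)E_*(H)\theta(y)$ and $xE(G;0)y$. Let $\varepsilon>0$, and take a co-Lie subgroup $N$ of diameter less than $\varepsilon$. A one-parameter subgroup of $\bigcap_mK_m$ lies in $\ker(\phi)$, so it is trivial by (i). By Lemma~\ref{basic}(4), there is $m$ such that $K=K_m\cap N$ is open in $K_m$. By Lemma~\ref{basic}(1), $K$ is co-Lie.

Put $q(g)=d(g,K)$. Choose $0<r<\min\{\varepsilon,r_m\}$ so that $B=\{g:q(g)\leq r\}$ has compact image in $G/K$ and $B\cap K_m=K$. Note that $B\subseteq U_m$. By compactness there is $c>0$ such that
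$$r/2\leq q(g)\leq r\ \Longrightarrow\ |\phi_m(g)|\geq c.$$
For all sufficiently large $k\geq m$ we have
$$\sup_{n\geq k}d(x(n),y(n))<r/2\quad\mbox{and}\quad 2^{1-k}+\sup_{n\geq k}|e'_{k,n}|_m<c.$$
Fix such a $k$, and suppose that there is a least $n\geq k$ with $q(e_{k,n})\geq r/2$. As $q$ is subadditive and conjugation invariant,
$$q(e_{k,n})\leq q(e_{k,n-1})+d(x(n),y(n))<r.$$
So $|\phi_m(e_{k,n})|\geq c$. But $e_{k,k},\dots,e_{k,n}\in B$, so \eqref{tele} gives $|\phi_m(e_{k,n})|<c$, a contradiction. Therefore $q(e_{k,n})<r/2$, and hence $|e_{k,n}|<2\varepsilon$, for all $n\geq k$. This proves $xE_*(G)y$.
\end{proof}

\section{Rigid theorem}

In Lemmas~\ref{additive}--\ref{germs}, $G$ is a TSI Polish group, $H$ is admissible, and $\theta$ is a Borel reduction of $E_*(G)$ to $E_*(H)$. Fix a countable dense subgroup $D$ of $G$ with $D\cap G_0$ dense in $G_0$. Write $D$ as an increasing union of finite sets $D_j\ni1$.

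The first lemma is a form of the additive reduction in~\cite[Lemma 6.9]{DZ} and~\cite[Section 3]{DZtsi}. We include the proof for completeness.

\begin{lemma}\label{additive}
There are integers $k_j\geq1$ and maps $T_j:D_j\to H^{k_j}$ with $T_j(1)=(1,\dots,1)$, such that
$$Tx=T_0(x(0))^\smallfrown T_1(x(1))^\smallfrown\cdots$$
defines a reduction of the restriction of $E_*(G)$ to $\prod_jD_j$ to $E_*(H)$.
\end{lemma}

\begin{proof}
Give $D$ the discrete topology. In this proof juxtaposition of words means concatenation, and $[s]$ is the set of sequences extending $s$. Take dense open sets $O_0\supseteq O_1\supseteq\cdots$ in $D^\omega$ such that $\theta$ is continuous on $C=\bigcap_jO_j$.

We recursively choose words $w_j$ over $D$ and integers $0=l_0<l_1<\cdots$. At stage $j$, let $P_j$ be the finite set of words $g_0w_0g_1\cdots w_{j-1}g_j$ with $g_i\in D_i$. Let $Z_j$ be the dense $G_\delta$ set of all $z\in D^\omega$ with $sz\in C$ for every $s\in P_j$. For all $s,s'\in P_j$ and $z,z'\in Z_j\cap[w_j]$, we require:
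\begin{enumerate}
\item[(a)] the letters of $w_j$ have product $1$, and $[sw_j]\subseteq O_j$;
\item[(b)] $\theta(sz)$ and $\theta(s'z)$ are at $\rho$-distance at most $2^{-j}$ on $[l_{j+1},\infty)$;
\item[(c)] $\theta(sz)$ and $\theta(sz')$ are at $\rho$-distance at most $2^{-j}$ on $[0,l_{j+1})$.
\end{enumerate}
For $l>l_j$, the set of $z\in Z_j$ satisfying (b) for all $s,s'$ with $l_{j+1}=l$ is closed in $Z_j$. These sets cover $Z_j$, since $sz$ and $s'z$ are $E_*(G)$-equivalent. The Baire category theorem gives $l_{j+1}$ and a word satisfying (b). Extend this word to get the inclusions in (a), extend it again to get (c) by continuity, and add one letter to make the product $1$.

For $x\in\prod_jD_j$ let $\hat x=x(0)w_0x(1)w_1\cdots$. By (a), $\hat x\in C$, and $xE_*(G)y$ iff $\hat xE_*(G)\hat y$. If $x(j)=x'(j)$, then (c) at stage $j$ and (b) at stage $j-1$ show that $\theta(\hat x)$ and $\theta(\hat x')$ are at $\rho$-distance at most $3\cdot2^{-j}$ on $[l_j,l_{j+1})$. Let $T_j(g)$ be the restriction of $\theta(\hat x')$ to this interval, where $x'$ has $g$ at $j$ and $1$ elsewhere. The errors are summable, so $Tx$ and $\theta(\hat x)$ are $E_*(H)$-equivalent for all $x$. Thus $T$ is a reduction.

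Finally, let $c_n$ be the product of the first $n$ terms of $T(1,1,\dots)$. The coordinatewise map $v\mapsto(c_nv(n)c_{n+1}^{-1})_n$ preserves $\rho$ on each interval. Composing $T$ with it gives $T_j(1)=(1,\dots,1)$.
\end{proof}

Let $S_j(g)\in H$ be the ordered product of the entries of $T_j(g)$. For each $g\in D$ it is defined for all large $j$, and $S_j(1)=1$. By a \emph{pair beyond $J$} we mean two elements $x,y$ of $\prod_{j\in I}D_j$, where $I\subseteq[J,\infty)$ is a finite interval. For such $x$, we let $Tx$ be the concatenation of the $T_j(x(j))$, and $Sx=(S_j(x(j)))_{j\in I}$.

\begin{lemma}\label{uniform}
For every $\varepsilon>0$ there are $\delta>0$ and $J$ such that, for all pairs $x,y$ beyond $J$:
\begin{enumerate}
\item if $\rho(x,y)<\delta$, then $\rho(Sx,Sy)<\varepsilon$;
\item if $\rho(Sx,Sy)<\delta$ and $\max_jd(x(j),y(j))<\delta$, then $\rho(x,y)<\varepsilon$.
\end{enumerate}
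\end{lemma}

\begin{proof}
We first claim that, for suitable $\delta$ and $J$, all pairs beyond $J$ satisfy
$$\rho(x,y)<\delta\Rightarrow\rho(Tx,Ty)<\varepsilon\quad\mbox{and}\quad\rho(Tx,Ty)<\delta\Rightarrow\rho(x,y)<\varepsilon.$$
If the first implication fails for all $\delta$ and $J$, choose pairs $x_k,y_k$ on successive disjoint intervals with $\rho(x_k,y_k)<2^{-k}$ and $\rho(Tx_k,Ty_k)\geq\varepsilon$. Put them together, with $1$ in all remaining coordinates. We obtain equivalent sequences with inequivalent $T$-images, which is impossible. The second implication is proved in the same way, with the two sides exchanged.

Both assertions now follow from the claim and the inequalities
$$\rho(Sx,Sy)\leq\rho(Tx,Ty)\leq\rho(Sx,Sy)+2\max_j\rho\big(T_j(x(j)),T_j(y(j))\big).$$
The last term is controlled by the claim for intervals of length one.
\end{proof}

\begin{lemma}\label{two}
For each $m$ there is $\delta_m>0$ with the following property. If $a,b,a',b'\in D$ satisfy $ab=a'b'$ and $d(a,a')<\delta_m$, then
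$$\lim_{i\to\infty}\,\sup_{j>i}\,d\big(\pi_m(S_i(a)S_j(b)),\ \pi_m(S_i(a')S_j(b'))\big)=0.$$
\end{lemma}

\begin{proof}
Let $O\subseteq L_m$ be unenclosed, and take $\varepsilon>0$ such that $|h|<\varepsilon$ implies $\pi_m(h)\in O$. Let $\delta,J$ be given by Lemma~\ref{uniform}, and put $\delta_m=\delta/2$. Consider any $J\leq i_0<j_0<i_1<j_1<\cdots$ with $a,b,a',b'\in D_{i_0}$, and put
$$A_k=S_{i_k}(a)S_{j_k}(b),\qquad B_k=S_{i_k}(a')S_{j_k}(b').$$
It suffices to show that $|A_kB_k^{-1}|_m\to0$.

Let $F\subseteq\{0,\dots,n\}$. Define $y$ on $[i_0,j_n]$ by putting $a'$ at each $i_k$, $b'$ at each $j_k$, and $1$ elsewhere. Obtain $x$ from $y$ by replacing $a',b'$ with $a,b$ for $k\in F$. We have $ab=a'b'$, hence $d(b,b')=d(a,a')$, and an interval splits at most two of the sets $\{i_k,j_k\}$. So $\rho(x,y)\leq2d(a,a')<\delta$, and thus $\rho(Sx,Sy)<\varepsilon$. Let $c_k=B_0\cdots B_{k-1}$. With all products taken in increasing order,
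$$\Big(\prod_jS_j(x(j))\Big)\Big(\prod_jS_j(y(j))\Big)^{-1}=\prod_{k\in F}c_kA_kB_k^{-1}c_k^{-1}.$$
The elements $c_k$ do not depend on $F$ or $n$. Hence all finite ordered products of the sequence $\pi_m(c_kA_kB_k^{-1}c_k^{-1})$ lie in $O$, and this sequence tends to $1$. By invariance of the metric, $|A_kB_k^{-1}|_m\to0$.
\end{proof}

Let $\psi$ be a homomorphism from a subgroup $V$ of a TSI group into a TSI group. A \emph{$(\psi,r)$-chain to $g$} is a sequence $1=g_0,g_1,\dots,g_n=g$ in $V$ such that
$$d(g_{i-1},g_i)<r\quad\mbox{and}\quad|\psi(g_i)|<r\qquad(1\leq i\leq n).$$

In the next lemma, (a) is essentially in~\cite{DZtsi}, and (b) extends~\cite[Lemma 3.6]{Z} from Lie targets to strongly NSS targets. Part (c) is what will force $G$ to be pro-Lie.

\begin{lemma}\label{germs}
There are open normal subgroups $V_m$ of $G$, and continuous homomorphisms $\psi_m:V_m\to L_m$ and $\phi:G_0\to H_0$, with the following properties.
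\begin{enumerate}
\item[(a)] $\psi_m(g)=\lim_j\pi_mS_j(g)$ for $g\in D\cap V_m$, and $\pi_m\phi=\psi_m|_{G_0}$.
\item[(b)] For $u\in D$ and $g\in V_m$,
$$\psi_m(ugu^{-1})=\lim_j\pi_m(S_j(u))\,\psi_m(g)\,\pi_m(S_j(u))^{-1}.$$
Moreover, $|\psi_m(ugu^{-1})|=|\psi_m(g)|$ for all $u\in G$ and $g\in V_m$.
\item[(c)] For every $\varepsilon>0$ there are $m$ and $r>0$ such that $|g|\leq\varepsilon$ whenever there is a $(\psi_m,r)$-chain to $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_m$ be the subgroup generated by $X_m=\{g\in G:|g|<\delta_m\}$. It is open and normal, so it contains $G_0$. By perturbing partial products, we see that each element of $D\cap V_m$ is a product of elements of $D\cap X_m$.

Write $s_j=\pi_mS_j$, and let $g\in D\cap X_m$ and $u\in D$. Lemma~\ref{two} for $g\cdot1=1\cdot g$ shows that $(s_j(g))$ is Cauchy; call its limit $\psi_m(g)$. The same lemma for $g\cdot u=1\cdot gu$ and for $u\cdot g=ug\cdot1$ gives
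\begin{equation}\label{bimod}
d\big(\psi_m(g)s_j(u),s_j(gu)\big)\to0,\qquad d\big(s_j(u)\psi_m(g),s_j(ug)\big)\to0.
\end{equation}
By the first formula and induction, $s_j(g_1\cdots g_n)\to\psi_m(g_1)\cdots\psi_m(g_n)$ for $g_1,\dots,g_n\in D\cap X_m$. So $\psi_m=\lim_js_j$ exists on $D\cap V_m$ and is a homomorphism. It is continuous at $1$ by Lemma~\ref{uniform}(1), and so it extends continuously to $V_m$.

For $g\in D\cap G_0$, the sequence $(\pi_mS_j(g))_j$ converges for every $m$, so $(S_j(g))$ is Cauchy in $H$. Its limit defines a continuous homomorphism on $D\cap G_0$, which extends to $\phi:G_0\to H$. The image is connected, so it lies in $H_0$. This proves (a).

For $g\in D\cap X_m$, the limit formula in (b) follows from \eqref{bimod} and $ug=(ugu^{-1})u$. It passes to products. It then passes to all $g\in V_m$, since conjugations are isometries. The equality of norms follows for $u\in D$, and by continuity for $u\in G$.

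For (c), take $\delta,J$ from Lemma~\ref{uniform} for $\varepsilon$. Choose $m$ and $0<r<\delta$ such that $|h|_m<2r$ implies $|h|<\delta$. Let $g_0,\dots,g_n$ be a $(\psi_m,r)$-chain. The defining inequalities are strict, so by approximation we may assume that all $g_i$ lie in $D$. For large $j$, put $x(j+i)=g_{i-1}^{-1}g_i$ and $y(j+i)=1$ for $1\leq i\leq n$. For $1\leq k\leq l\leq n$, (a) gives
$$\lim_j\pi_m\big(S_{j+k}(g_{k-1}^{-1}g_k)\cdots S_{j+l}(g_{l-1}^{-1}g_l)\big)=\psi_m(g_{k-1}^{-1}g_l),$$
and this limit has norm less than $2r$. Hence $\rho(Sx,Sy)<\delta$ for large $j$. Lemma~\ref{uniform}(2) gives $|g_n|\leq\rho(x,y)<\varepsilon$.
\end{proof}

Next we give a criterion for being pro-Lie. Its proof is modeled on that of Cartan's closed subgroup theorem, with a condition on chains in place of closedness.

\begin{lemma}\label{cartan}
Let $\Gamma$ be a TSI Polish group, $V$ an open normal subgroup, and $\psi:V\to L$ a continuous homomorphism into a TSI Lie group, with $K=\ker(\psi)$ normal in $\Gamma$. Suppose that
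\begin{enumerate}
\item[$(*)$] for every $\varepsilon>0$ there is $r>0$ such that $|g|\leq\varepsilon$ whenever there is a $(\psi,r)$-chain to $g$.
\end{enumerate}
Then $\Gamma$ is pro-Lie.
\end{lemma}

\begin{proof}
Fix a norm on the Lie algebra $\mathfrak l$ of $L$. Let $\mathfrak a$ be the set of $X\in\mathfrak l$ for which there is a continuous homomorphism $\gamma_X:\R\to V$ with $\psi(\gamma_X(t))=\exp(tX)$.

\smallskip
\emph{Claim.} Suppose that $g_n\to1$ in $V$, $\psi(g_n)=\exp(X_n)$, $\lambda_n\to+\infty$, and $\lambda_nX_n\to X$. Then $X\in\mathfrak a$.
\smallskip

Put $\gamma_n(t)=g_n^{\lfloor\lambda_nt\rfloor}$. Then $\psi(\gamma_n(t))\to\exp(tX)$ uniformly on bounded intervals. As $s$ moves from $0$ to $t$, the element $\gamma_n(s)\gamma_k(s)^{-1}$ runs through a finite sequence which starts at $1$ and has steps of size at most $|g_n|+|g_k|$. Given $r>0$ and a bound on $|t|$, this sequence is a $(\psi,r)$-chain for all large $n,k$. By $(*)$, the sequence $(\gamma_n)$ is uniformly Cauchy on bounded intervals. Let $\gamma:\R\to V$ be its limit. It is a homomorphism, because $d(\gamma_n(s+t),\gamma_n(s)\gamma_n(t))\leq|g_n|$. It is continuous, because it is a locally uniform limit of step functions whose jumps tend to $0$. Finally $\psi(\gamma(t))=\exp(tX)$. This proves the claim.

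Clearly $\mathfrak a$ contains $0$ and is closed under scalar multiplication. For $X,Y\in\mathfrak a$, the claim with $g_n=\gamma_X(1/n)\gamma_Y(1/n)$ and $\lambda_n=n$ gives $X+Y\in\mathfrak a$. So $\mathfrak a$ is a linear subspace. Choose a basis $Z_1,\dots,Z_k$ of $\mathfrak a$ and a linear complement $\mathfrak b$, and put
$$\sigma(t)=\gamma_{Z_1}(t_1)\cdots\gamma_{Z_k}(t_k)\qquad(t\in\R^k).$$
The map $(t,Y)\mapsto\psi(\sigma(t))\exp(Y)$ from $\R^k\times\mathfrak b$ to $L$ is a local diffeomorphism at $0$. So for $g$ near $1$ we can write
$$\psi(g)=\psi(\sigma(t(g)))\exp(Y(g)),$$
where $(t(g),Y(g))\to0$ as $g\to1$.

Suppose that $g_n\to1$ and $Y(g_n)\neq0$ for all $n$. After passing to a subsequence, apply the claim to $\sigma(t(g_n))^{-1}g_n$ with $\lambda_n=\|Y(g_n)\|^{-1}$. This gives a unit vector in $\mathfrak a\cap\mathfrak b$, which is absurd. Hence $Y(g)=0$ near $1$, and $\sigma([-1,1]^k)K$ is an identity neighborhood. So $V/K$ is locally compact. It admits a continuous injective homomorphism into $L$, so it is NSS, and therefore a Lie group by the Gleason--Yamabe theorem. As $V$ is open, $\Gamma/K$ is a Lie group too.

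Given $\varepsilon>0$, take $r$ as in $(*)$, and let $N$ be generated by $\{g\in K:|g|<r\}$. Then $N$ is normal in $\Gamma$, and is open in $K$, hence closed. By $(*)$, its elements have norm at most $\varepsilon$. Since $K/N$ is discrete, $\Gamma/N$ is locally isomorphic to $\Gamma/K$. So $N$ is co-Lie.
\end{proof}

\begin{theorem}\label{prolie}
Let $G,H$ be Polish groups with $E(G)\leq_BE(H)$. If $H$ is pro-Lie and TSI, then so is $G$.
\end{theorem}

\begin{proof}
By (F1), $G$ is TSI. So Lemma~\ref{germs} applies, and each $L_m$ is a Lie group. A single $\psi_m$ need not satisfy $(*)$, so we change the metric. For $g\in G$ put
$$p_m(g)=\inf\big(\{1\}\cup\{r>0:\mbox{there is a $(\psi_m,r)$-chain to }g\}\big).$$
Inverting or conjugating all terms of a $(\psi_m,r)$-chain gives another one, by Lemma~\ref{germs}(b). A $(\psi_m,r)$-chain to $g$, followed by the left $g$-translate of a $(\psi_m,r')$-chain to $g'$, is a $(\psi_m,r+r')$-chain to $gg'$. Thus $p_m(g^{-1}g')$ is a two-sided invariant pseudometric on $G$. We have $p_m=1$ outside $V_m$, and
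$$|\psi_m(g)|\leq p_m(g)\leq\max\{|g|,|\psi_m(g)|\}\qquad(g\in V_m).$$
In particular $p_m$ is continuous. Hence the Hausdorff completion $\Gamma_m$ of $(G,p_m)$ is a TSI Polish group.

Let $V$ be the closure of the image of $V_m$ in $\Gamma_m$. It is a normal subgroup containing the open ball of radius $1$. Since $|\psi_m|\leq p_m$, the map $\psi_m$ induces a continuous homomorphism $\psi:V\to L_m$. By density, $|\psi|$ is invariant under conjugation by $\Gamma_m$, so $\ker(\psi)$ is normal in $\Gamma_m$.

We verify $(*)$ for $\psi$. Let $r<1$. Any $(\psi,r)$-chain in $\Gamma_m$ can be approximated arbitrarily well by the image of a sequence $1=g_0,\dots,g_n$ in $V_m$ with $p_m(g_{i-1}^{-1}g_i)<r$ and $|\psi_m(g_i)|<r$. For each $i$, take a $(\psi_m,r)$-chain to $g_{i-1}^{-1}g_i$ and translate it on the left by $g_{i-1}$. Together these form a $(\psi_m,2r)$-chain to $g_n$, so $p_m(g_n)\leq2r$. Thus the original chain ends at an element of norm at most $2r$. By Lemma~\ref{cartan}, $\Gamma_m$ is pro-Lie.

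By Lemma~\ref{germs}(c), the natural continuous homomorphism $G\to\prod_m\Gamma_m$ is a topological embedding. Its image is Polish, hence closed. So $G$ is pro-Lie by (F5).
\end{proof}

\begin{theorem}[Rigid theorem for admissible targets]\label{adm}
Let $G$ be a pro-Lie TSI Polish group and $H$ an uncountable admissible group. Then $E(G)\leq_BE(H)$ iff some continuous homomorphism $\phi:G_0\to H_0$ satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii$^*$)}. If $G_0$ is open, then {\rm(iii$^*$)} may be omitted.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ is Theorem~\ref{suff}.

$(\Rightarrow)$. Take $\phi$ and $\psi_m$ from Lemma~\ref{germs}. Given $\varepsilon>0$, let $m,r$ be as in (c). The set $\{g\in\ker(\phi):|g|<r\}$ generates an open subgroup of $\ker(\phi)$, all of whose elements are reached by $(\psi_m,r)$-chains and so have norm at most $\varepsilon$. This gives (i).

By (a) and (b), $\iota_{S_j(u)}\phi\to\phi\iota_u$ pointwise for $u\in D$. The map $u\mapsto\phi\iota_u$ is continuous and $D$ is dense, so (ii) holds.

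The same sequence $(S_j(u))$ shows that $(u,\psi_m(u))\in R_m$ for $u\in D\cap V_m$. As $R_m$ is closed, this holds for all $u\in V_m$. Since $L_m$ is NSS, every sufficiently small co-Lie subgroup of $G$ lies in $\ker(\psi_m)$. This gives (iii$^*$).

Finally, let $G_0$ be open and let $\phi:G_0\to H_0$ be any continuous homomorphism. Every sufficiently small co-Lie subgroup $N$ lies in $\ker(\pi_m\phi)$, and then $N\times\{1\}\subseteq R_m$. So (iii$^*$) is automatic.
\end{proof}

\begin{lemma}\label{three}
Let $G,H$ be pro-Lie TSI Polish groups. A continuous homomorphism $\phi:G_0\to H_0$ satisfies {\rm(iii)} iff it satisfies {\rm(iii$^*$)}.
\end{lemma}

\begin{proof}
Assume (iii$^*$), and let $H'$ be an open subgroup of $H$. It contains $H_0$ and some set $\{h:|h|_m<r\}$. Take a co-Lie subgroup $N$ with $N\times\{1\}\subseteq R_m$. Then $G'=NG_0$ is open. For $u=tz$ with $t\in N$ and $z\in G_0$, we have $(u,\pi_m\phi(z))\in R_m$. If $\eta<r$, any corresponding $h$ in Definition~\ref{Rm} satisfies $|\phi(z)^{-1}h|_m<r$, and so lies in $H'$. Thus (iii) holds.

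Now assume (iii). By (F6), each $(L_i)_0$ has a largest compact subgroup $C_i$, and $(L_i)_0=C_iZ_i$, where $Z_i$ is the center of $(L_i)_0$. By Lemma~\ref{basic}(2), $\pi_i(H_0)=(L_i)_0$. So the bonding map sends $(L_{i+1})_0$ onto $(L_i)_0$, $C_{i+1}$ into $C_i$, and $Z_{i+1}$ into $Z_i$. For $h\in H_0$, the nonempty compact sets $C_i\cap\pi_i(h)Z_i$ therefore form an inverse system. A point of its limit is an element $h'\in H$ such that $h^{-1}h'$ centralizes $H_0$ and $\pi_i(h')\in C_i$ for all $i$.

Fix $m$, and consider the open subgroup $H'=M_mH_0$. By the preceding paragraph, each member of $\Inn_{H'}(H_0)$ equals $\iota_h$ for some $h$ with $\pi_m(h)\in C_m$. Let $G'$ be given by (iii). Since $C_m$ is compact, for every $u\in G'$ there is $k\in C_m$ with $(u,k)\in R_m$. So the Polish group $R=R_m\cap(G'\times L_m)$ projects onto $G'$, and this projection is open.

Let $Z=\{k:(1,k)\in R\}$, and let $Y$ be the normalizer of $Z$ in $L_m$. Both are closed subgroups, so $Y/Z$ is a Lie group. We have $R\subseteq G'\times Y$, and the rule
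$$\chi(u)=kZ\qquad((u,k)\in R)$$
defines a homomorphism $\chi:G'\to Y/Z$. It is continuous, because the projection $R\to G'$ is open. Its kernel is $\{u:(u,1)\in R\}$. Since $Y/Z$ is NSS, this kernel contains every sufficiently small co-Lie subgroup of $G$. Thus (iii$^*$) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $E(G)\leq_BE(H)$, then $G$ is pro-Lie and TSI by Theorem~\ref{prolie}. For such $G$, the equivalence follows from Theorem~\ref{adm} and Lemma~\ref{three}.
\end{proof}

For compact targets the criterion becomes simpler.

\begin{corollary}
Let $G$ be a Polish group and $H$ an infinite compact Polish group. Then $E(G)\leq_BE(H)$ iff $G$ is pro-Lie and TSI, and some continuous homomorphism $\phi:G_0\to H_0$ with non-archimedean kernel satisfies $\phi\Inn_G(G_0)\subseteq\Inn_H(H_0)\phi$.
\end{corollary}

\begin{proof}
The set $\Inn_H(H_0)\phi$ is compact, so the stated inclusion is (ii). If it holds, the closed subgroup $R=\{(u,h):\phi\iota_u=\iota_h\phi\}$ of $G\times H$ projects onto $G$, and the projection is open. For an open subgroup $H'$ of $H$, the projection $G'$ of $R\cap(G\times H')$ witnesses (iii).
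\end{proof}

\begin{proof}[Proof of Theorem~\ref{appl}]
(1) When $G$ is abelian, (ii) and (iii) hold for every $\phi$. This gives the first assertion. If $G$ is not non-archimedean, then $G_0$ is uncountable by Lemma~\ref{basic}(3) and pro-Lie by (F5). Apply the first assertion, in both directions, to the identity map of $G_0$.

(2) By (F2), $E_0^\omega<_BE(\R)$, which gives one implication. Suppose $E(G)<_BE(\R)$. By Theorem~\ref{prolie}, $G$ is pro-Lie and TSI. A nontrivial one-parameter subgroup $\R\to G_0$ would have discrete kernel, and Theorem~\ref{main} would give $E(\R)\leq_BE(G)$. So $G$ is non-archimedean by Lemma~\ref{basic}(3), and $E(G)\leq_BE_0^\omega$ by (F2).

(3) Let $\Lambda_n$ be a countable dense subgroup of ${\rm O}(n)$, with the discrete topology. Put
$$P_n=(\Lambda_n\ltimes\R^n)\times{\rm O}(n),\qquad P=\prod_{n\geq1}P_n.$$
Each $P_n$ is a TSI Lie group. So $E(G)\leq_BE(P)$ implies that $G$ is pro-Lie and TSI, by Theorem~\ref{prolie}.

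Conversely, a pro-Lie TSI Polish group is a closed subgroup of a countable product of separable TSI Lie groups. The relation induced by a product is the product of the induced relations. So it suffices to show that each separable TSI Lie group $L$ satisfies $E(L)\leq_BE(P_n)$ for all large $n$.

By (F6), the identity component $L_0$ of $L$ has the form $\R^a\times C$, where $C$ is its largest compact subgroup. Since $L$ is TSI, its adjoint action preserves a bounded neighborhood of $0$ in the Lie algebra $\mathfrak l$. Hence the closure $A$ of $\Inn_L(L_0)$ in ${\rm Aut}(L_0)$, which is a closed subgroup of ${\rm GL}(\mathfrak l)$, is a compact Lie group. Give $\mathfrak l$ an $A$-invariant inner product. Let $\mathfrak z$ be the center of $\mathfrak l$, let $\mathfrak c$ be the Lie algebra of $C$, and let $\mathfrak v$ be the orthogonal complement of $\mathfrak z\cap\mathfrak c$ in $\mathfrak z$. Then $(X,c)\mapsto\exp(X)c$ is an $A$-equivariant isomorphism $\mathfrak v\times C\to L_0$.

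For large $n$, regard $\mathfrak v$ as a Euclidean subspace of $\R^n$, and take a faithful representation $\tau:A\ltimes C\to{\rm O}(n)$. Define an injective homomorphism $\phi:L_0\to(P_n)_0$ by $\phi(X,c)=(X,\tau(c))$. For $\alpha\in A$,
$$\phi\alpha(X,c)=\big(\alpha X,\ \tau(\alpha)\tau(c)\tau(\alpha)^{-1}\big).$$
The isometry $\alpha|_{\mathfrak v}$ extends to an element of ${\rm O}(n)$, which is a limit of elements of $\Lambda_n$. So (ii) holds. Condition (iii) holds because $L_0$ is open. By Theorem~\ref{main}, $E(L)\leq_BE(P_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(1) Let $G={\rm O}(2)^\omega$. Let $H$ consist of the elements of $G$ with all but finitely many coordinates in ${\rm SO}(2)$, topologized so that the compact group ${\rm SO}(2)^\omega$ is an open subgroup. Then $H$ is a locally compact TSI Polish group, and $G_0=H_0={\rm SO}(2)^\omega$. As a set, $H$ is dense in $G$, so the identity map $G_0\to H_0$ satisfies (i) and (ii).

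Suppose $E(G)\leq_BE(H)$, and let $\phi$ be given by Theorem~\ref{main}. Apply (iii) to the abelian open subgroup $H'=H_0$. We get an open subgroup $G'$ with $\phi\iota_u=\phi$ for all $u\in G'$. For some $n$, the group $G'$ contains the $n$th factor ${\rm O}(2)$. Taking for $u$ a reflection in this factor, we obtain $\phi(g^{-1})=\phi(g)$ for all $g$ in the $n$th factor ${\rm SO}(2)$. Every rotation is a square, so $\ker(\phi)$ contains this circle. This contradicts (i).

(2) Let ${\rm cs}$ be the separable Banach space of convergent real series, with norm $\|a\|=\sup_{k\leq l}|a(k)+\dots+a(l)|$ and unit vectors $e_n$. Put
$$H=\{a\in{\rm cs}:\forall n\ (a(n)\in2^{-n}\Z)\}.$$
This is a closed subgroup. Its points are separated by continuous maps into discrete groups, so it is totally disconnected. For $x\in\R^\omega$ let
$$\theta(x)(n)=2^{-n}\lfloor2^nx(n)\rfloor e_n\in H.$$
A series $\sum_nb_ne_n$ converges in ${\rm cs}$ iff $\sum_nb_n$ converges in $\R$, and the rounding errors are summable. Hence $\theta$ is a Borel reduction of $E_*(\R)$ to $E_*(H)$.
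\end{proof}

\end{document}
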